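\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\orb}{orb}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[The exponent of the closure problem]{On the exponent of the closure problem for solvable permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that for $m\ge 3$ the $m$-closure of a solvable permutation group of degree $n$ can be found deterministically in time $n^{m/2+O(1)}$. The coefficient $1/2$ cannot be decreased, even for elementary abelian groups, unless the same can be done for the $m$-SUM problem.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a permutation group on a set $\Omega$ of cardinality $n$. Following Wielandt~\cite{Wie}, the \emph{$m$-closure} $G^{(m)}$ is the group of all permutations of $\Omega$ that fix setwise every orbit of $G$ on $\Omega^m$. The $m$-closure problem asks for generators of $G^{(m)}$, given generators of~$G$.

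For $m=2$, polynomial-time algorithms were found for nilpotent groups~\cite{P94}, groups of odd order~\cite{EP}, and supersolvable groups~\cite{PV20}. For $m\ge 3$, O'Brien, Ponomarenko, Vasil'ev, and Vdovin~\cite{OPVV} showed that the $m$-closure of a solvable group is solvable; see~\cite{PSV} for an analogue for groups with restricted composition factors. On this basis, Ponomarenko and Vasil'ev~\cite{PV24} solved the $m$-closure problem for solvable groups and $m\ge 3$ in time $n^{O(m)}$. Their algorithm passes the orbit partition of $\Omega^m$ to the Babai--Luks algorithm~\cite{BL}, so its running time is a power of~$n^m$. Our main result is that the square root of $n^m$ suffices, up to a factor independent of~$m$.

\begin{theorem}\label{t:main}
There is a deterministic algorithm that, given an integer $m\ge 3$ and a solvable permutation group of degree $n$, finds the $m$-closure of this group in time $n^{m/2+O(1)}$. The implied constant is absolute.
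\end{theorem}

The proof is given in Section~\ref{s:proofs}. It starts with the solvable overgroup $G^{(3)}$, found by the algorithm of~\cite{PV24}, and repeatedly replaces the overgroup by the stabilizer of one $G$-orbit that it does not preserve. In Section~\ref{s:stab} we find such a stabilizer in time $\poly(n)$, however long the orbit is. The harder task is to locate a suitable orbit without running through~$\Omega^m$. This reduces to computing the number $\orb_m(G)$ of orbits of $G$ on $\Omega^m$.

\begin{theorem}\label{t:count}
Given a solvable permutation group $G$ of degree $n$ and $m\le n$, the number $\orb_m(G)$ can be found deterministically in time $n^{\lfloor m/2\rfloor+O(1)}$.
\end{theorem}

To prove this, we write $\orb_{2k}(G)=\langle\pi,\pi\rangle$, where $\pi$ is the character of $G$ on $\Omega^k$, and decompose $\pi$ in time nearly linear in its degree (Sections~\ref{s:weil} and~\ref{s:count}). Clifford theory has been used in a similar way to construct representations of supersolvable groups~\cite{BC} and, together with the Weil representation, Fourier transforms on solvable groups~\cite{QL}. There the cost is measured in terms of $|G|$, which may be exponential in~$n$.

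Our last theorem accounts for the coefficient $1/2$. In the \emph{$m$-SUM problem}, one is given an integer $t$ and $m$ lists of $s$ nonnegative integers bounded by a fixed power of~$s$. The question is whether $t$ is a sum of $m$ numbers, one from each list.

\begin{theorem}\label{t:lower}
Let $\gamma\ge 0$ and $C$ be constants. Assume that for every fixed $m\ge 3$ the $m$-closure of an elementary abelian group of degree $n$ can be found in time $O(n^{\gamma m+C})$. Then for every fixed $m\ge 3$ the $m$-SUM problem can be solved in time $O(s^{\gamma m+C'})$, where $C'$ does not depend on~$m$.
\end{theorem}

The meet-in-the-middle method~\cite{HS} solves $m$-SUM with exponent $\lceil m/2\rceil$. This was recently improved for $m=3$~\cite{AV} and for all odd $m$~\cite{CIMY}, but we know of no algorithm with exponent $\gamma m+O(1)$ and $\gamma<1/2$. Theorem~\ref{t:main} is optimal, up to the additive constant, provided that no such algorithm exists. We do not prove an unconditional lower bound, we do not optimize the additive constant, and we do not treat nonsolvable groups or the case $m=2$.

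Undefined terms can be found in~\cite{Is} (for characters) and~\cite{Ser} (for algorithms). The input group is given by at most $n^2$ generators, and time is measured on a random access machine.

\section{The orbit stabilizer problem}\label{s:stab}

Besides the standard algorithms of~\cite{Ser}, we use the following three facts.
\begin{enumerate}
\item[(A)] A primitive solvable group of degree $t$ has order at most $t^{13/4}$. An irreducible solvable linear group on a finite vector space $W$ has order at most $|W|^{9/4}$ \cite{Pal,Wolf}.
\item[(B)] In a solvable permutation group, setwise stabilizers and intersections of cosets of subgroups can be found in polynomial time \cite{Luks,BL}.
\item[(C)] A minimal normal subgroup of a quotient of a permutation group can be found in polynomial time. So can a minimal submodule of a module over $\mF_p$, $p\le n$, given by matrices \cite{Ron,KL}.
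\end{enumerate}

The next lemma is a variant of Luks's recursion~\cite{Luks}. Its use in Theorem~\ref{t:stab} follows the idea of replacing parts of an object by cosets, as in Schweitzer and Wiebking~\cite{SW}.

\begin{lemma}\label{l:cosets}
Let $K\le\sym(\Omega)$ be solvable, $L\le K$, $\Delta\subseteq\Omega$, and $c_\delta\in K$ for $\delta\in\Delta$. Then the group
$$
\{k\in K:\ \Delta^k=\Delta\ \text{ and }\ Lc_\delta k=Lc_{\delta^k}\ \text{ for all }\delta\in\Delta\}
$$
can be found in time $\poly(n)$.
\end{lemma}

\begin{proof}
Find the stabilizer of $\Delta$ in $K$ by (B). For a coset $Hx$ in this stabilizer and an $H$-invariant set $\Gamma\subseteq\Delta$, put
$$
F(Hx,\Gamma)=\{k\in Hx:\ Lc_\delta k=Lc_{\delta^k}\text{ for all }\delta\in\Gamma\}.
$$
This set is empty or is a right coset of the group $F(H,\Gamma)$. We compute it recursively.

If $\Gamma=\{\delta\}$, then it equals $Hx\cap c_\delta^{-1}Lc_{\delta^x}$, and (B) applies. If $H$ is intransitive on $\Gamma$, we process the orbits one after another. Otherwise, take a system of $t>1$ blocks on which $H$ acts primitively. By (A), the kernel of this action has index at most $t^{13/4}$. We process each of its cosets in $Hx$ block by block, and merge the results. This takes at most $t^{17/4}$ calls for sets of cardinality $|\Gamma|/t$. Hence the recursion has at most $|\Delta|^{17/4}$ leaves.
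\end{proof}

\begin{theorem}\label{t:stab}
Let $G\le K\le\sym(\Omega)$ with $K$ solvable, and let $\alpha\in\Omega^m$, $m\le n$. Then the setwise stabilizer of the orbit $\alpha^G$ in $K$ can be found in time $\poly(n)$.
\end{theorem}

\begin{proof}
For $0\le j\le m$, let $G_j$ and $K_j$ be the pointwise stabilizers of $\alpha_1,\ldots,\alpha_j$ in $G$ and $K$. Put $O_j=\alpha^{G_j}$, and let $S_j$ be the stabilizer of $O_j$ in $K_j$. Then $S_m=K_m$, and we need $S_0$.

Suppose that $S_j$ is known and $j\ge 1$. Let $\Delta$ be the $G_{j-1}$-orbit of $\alpha_j$, and let $c_\delta\in G_{j-1}$ take $\alpha_j$ to $\delta\in\Delta$. The tuples of $O_{j-1}$ with $j$th entry $\delta$ form the set $O_j^{c_\delta}$. Therefore $k\in K_{j-1}$ belongs to $S_{j-1}$ if and only if $\Delta^k=\Delta$ and $O_j^{c_\delta k}=O_j^{c_{\delta^k}}$ for all $\delta\in\Delta$. Since $c_\delta kc_{\delta^k}^{-1}\in K_j$, the last equality means that $S_jc_\delta k=S_jc_{\delta^k}$. Thus $S_{j-1}$ is found by Lemma~\ref{l:cosets} applied to $K_{j-1}$ and $L=S_j$.
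\end{proof}

\section{Weil representations}\label{s:weil}

We need representations of large degree that have descriptions of size $\poly(n)$. In this section, abstract groups are solvable, have no prime divisors greater than~$n$, and are given as permutation groups of degree $\poly(n)$. Operators act on the right, $P^T=T^{-1}PT$, and $\mu$ is the group of all complex roots of unity.

A \emph{standard space} is a space $V=\mC^{p_1}\otimes\cdots\otimes\mC^{p_r}$, where the $p_i\le n$ are primes and $0\le r\le\poly(n)$. Let $e_a$ ($a\in\mF_p$) be the standard basis of $\mC^p$, and let $\zeta=e^{2\pi i/p}$. The group $E(V)$ is generated by $\mu$ and the operators
$$
\mathsf X:e_a\mapsto e_{a+1},\qquad \mathsf Z:e_a\mapsto\zeta^ae_a
$$
on the individual factors. The group $W(V)=E(V)/\mu$ is abelian of order $(\dim V)^2$, and commutators define a nondegenerate alternating form on it. The \emph{gates} are the operators $\mathsf X$ and $\mathsf Z$ together with
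$$
e_a\mapsto p^{-1/2}\sum_b\zeta^{ab}e_b,\qquad e_a\mapsto e^{\pi i a(a+p)/p}e_a,\qquad e_a\otimes e_b\mapsto\zeta^{ab}e_a\otimes e_b,
$$
acting on one factor or on two factors of the same dimension. A \emph{word} is a product of gates, and $C(V)$ is the group generated by $\mu$ and the gates. In quantum computing $C(V)$ is called the Clifford group.

\begin{lemma}\label{l:calc}
The following statements hold.
\begin{enumerate}
\item[(i)] Conjugation maps $C(V)/\mu$ isomorphically onto the group of automorphisms of $E(V)$ that are identical on $\mu$. One can pass from a word to its automorphism, and from an automorphism to a word of length $\poly(n)$, in polynomial time.
\item[(ii)] Any matrix entry of a word can be computed exactly in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
Different primes are handled separately. For one prime, see \cite[Sections II--IV]{HDD} for (i), and \cite{BK} for (ii), where the entry is evaluated as a quadratic Gauss sum.
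\end{proof}

Thus each element of $C(V)$ can be written as a root of unity times a word of length $\poly(n)$. Such expressions can be multiplied, inverted, and compared in polynomial time: the automorphism gives the word, and one matrix entry gives the scalar. The entries of the gates lie in the $Q$th cyclotomic field, where $Q$ is $8$ times the product of the distinct~$p_i$. Hence a word that is a scalar operator has order dividing~$Q$.

A \emph{Weil representation} of a group $L$ is a homomorphism $U:L\to C(V)$; it is an ordinary, not a projective, representation. By the previous paragraph, the root of unity in the expression for $U(x)$ has order dividing $Q|L|$, and so has polynomial bit length. We store $U$ by its values on a strong generating set and evaluate it by sifting. These data are obtained from the values on any generating set by the Schreier--Sims algorithm. Homomorphisms to $C(V)/\mu$ are handled in the same way. Each of them makes $W(V)$ an $L$-module.

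\begin{lemma}\label{l:split}
Let $U$ be a Weil representation of $L$ on $V_0\otimes V$ with values in $C(V_0)\otimes C(V)$, and let $I$ be a submodule of $W(V)$.
\begin{enumerate}
\item[(i)] If $I$ is nondegenerate, then after conjugation by an element of $C(V)$ we have $V=V'\otimes V''$, $W(V')=I$, $W(V'')=I^\perp$, and the values of $U$ lie in $C(V_0)\otimes C(V')\otimes C(V'')$.
\item[(ii)] If $I$ is totally isotropic, then $V$ is the direct sum of $|I|$ common eigenspaces of the preimage of $I$ in $E(V)$. They have equal dimension and are permuted by~$L$. Each eigenspace $V'$ can be identified with a standard space so that its stabilizer $L'$ acts on $V_0\otimes V'$ by operators from $C(V_0)\otimes C(V')$, and $W(V')\cong I^\perp/I$ as $L'$-modules.
\end{enumerate}
The new representations can be found in time $\poly(n)$, provided that in {\rm(ii)} the eigenvalues of $V'$ and the group $L'$ are given.
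\end{lemma}

\begin{proof}
Choose a symplectic basis of $W(V)$ adapted to $I$, and lift it to elements of prime order in $E(V)$. By Lemma~\ref{l:calc}(i), we may assume that these elements are the operators $\mathsf X$ and $\mathsf Z$. This gives (i).

In (ii), the module $I$ is now generated by the operators $\mathsf Z$ on several factors. So $V'=e\otimes V''$, where $e$ is a basis vector and $V''$ is the product of the remaining factors. The group $L'$ normalizes the preimage of $I^\perp$, which induces $E(V'')$ on $V'$. Hence every element of $L'$ acts on $V'$ as a scalar multiple of a word, and both are found by Lemma~\ref{l:calc}. The scalar belongs to $\mu$, because all the operators involved have finite order.
\end{proof}

A homomorphism $L\to C(V)/\mu$ is said to be \emph{reduced} if $V=V_1\otimes\cdots\otimes V_t$, $t\ge0$, where each $W(V_i)$ is an irreducible $L$-submodule and is contained in the image of $L$ in $C(V_i)/\mu$.

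\begin{lemma}\label{l:abelian}
Let $L\to C(V)/\mu$ be reduced. If a normal subgroup $B$ of $L$ has abelian image, then this image is contained in $W(V)$.
\end{lemma}

\begin{proof}
We may assume that $t=1$. Then $W=W(V)$ is a minimal normal subgroup of the image of $L$. The image of $B$ either meets $W$ trivially or contains $W$, and in both cases it centralizes $W$. It remains to note that $W$ is self-centralizing in $C(V)/\mu$. Indeed, an automorphism of $E(V)$ that is trivial on $\mu$ and on $W$ is multiplication by a character of $W$, and so is inner.
\end{proof}

A \emph{Weil triple} $(H,N,\theta)$ consists of a group $H$, a normal subgroup $N$, and an irreducible Weil representation $\theta$ of $N$ on a space $V_0$, together with operators $\Theta(h)\in C(V_0)$ such that
$$
\theta(x)^{\Theta(h)}=\theta(x^h),\qquad x\in N,\ h\in H.
$$
By Schur's lemma, $\Theta$ defines a homomorphism $H\to C(V_0)/\mu$ that agrees with $\theta$ on~$N$. The next lemma is an effective form of a well-known dichotomy for abelian chief factors, see \cite[Chapter~6]{Is}.

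\begin{lemma}\label{l:step}
Let $(H,N,\theta)$ be a Weil triple, and let $M/N$ be a chief factor of $H$ of order $p^r$. Then one of the following holds.
\begin{enumerate}
\item[(E)] The representation $\theta$ has $p^r$ extensions $\theta_a$ $(a\in\mF_p^r)$ to $M$, and they are Weil representations on $V_0$. The group $H$ acts on the indices by the rule $\theta_{a^h}(x^h)=\theta_a(x)^{\Theta(h)}$. If $H_a$ is the stabilizer of $a$, then $(H_a,M,\theta_a)$ is a Weil triple with the same~$\Theta$.
\item[(R)] There is a Weil triple $(H,M,\theta')$ on a space $V_0\otimes V_1$ such that $\theta'=\theta\otimes1$ on $N$, and $\Theta'(h)=\Theta(h)\otimes T(h)$ with $T(h)\in C(V_1)$. The map $T$ induces an isomorphism of $H$-modules $M/N\to W(V_1)$, and $\theta'$ is the only irreducible representation of $M$ lying over~$\theta$.
\end{enumerate}
In time $\poly(n)$ one can decide which case holds and find, respectively, $\theta_a$ and $a^h$ for given $a$ and $h$, or the triple $(H,M,\theta')$.
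\end{lemma}

\begin{proof}
The pairs $(h,c\,\Theta(h))$, $c\in\mu$, form a group in which the pairs $(x,\theta(x))$, $x\in N$, form a normal subgroup. The quotient is a central extension of $H/N$ by $\mu$. Therefore the equality
$$
[\Theta(x),\Theta(y)]=\omega(x,y)\,\theta([x,y]),\qquad x,y\in M,
$$
defines an $H$-invariant alternating form $\omega$ on $M/N$. Since $M/N$ is a chief factor, $\omega$ is trivial or nondegenerate.

Take elements $x_1,\ldots,x_r$ giving a basis of $M/N$, symplectic in the second case. Choose $\Theta_i\in\mu\,\Theta(x_i)$ with $\Theta_i^p=\theta(x_i^p)$. Suppose that operators $P_i$ on a space $V_1$ satisfy
\begin{equation}\label{e:rel}
P_i^p=1,\qquad [P_i,P_j]=\omega(x_i,x_j)^{-1}.
\end{equation}
Then the assignment $x\mapsto\theta(x)\otimes1$ ($x\in N$), $x_i\mapsto\Theta_i\otimes P_i$ respects the conjugation, power, and commutator relations that define $M$ over $N$. So it extends to a representation of $M$. If $\omega$ is trivial, we take $V_1=\mC$ and $P_i=\zeta^{a_i}$, and obtain (E).

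If $\omega$ is nondegenerate, we take $V_1=(\mC^p)^{\otimes r/2}$ and let the $P_i$ be the operators $\mathsf X$ and $\mathsf Z$ in a suitable order. The resulting representation $\theta'$ spans the full matrix algebra, so it is irreducible. It is the only one over $\theta$, because $(\dim V_1)^2=|M:N|$. For $h\in H$, the representation $x\mapsto\theta'(x^h)^{\Theta(h)^{-1}\otimes1}$ equals $\theta\otimes1$ on $N$ and takes $x_i$ to $\Theta_i\otimes P_i'$ for some $P_i'\in E(V_1)$. The $P_i'$ also satisfy~\eqref{e:rel}. Hence $P_i\mapsto P'_i$ defines an automorphism of $E(V_1)$, and Lemma~\ref{l:calc}(i) gives $T(h)$. This proves (R). All the computations are covered by Lemma~\ref{l:calc}.
\end{proof}

\begin{lemma}\label{l:small}
Let $\Gamma$ be a group of order $\poly(n)$. In time $\poly(n)$ one can find, for every irreducible character of $\Gamma$, a subgroup $H\ge Z(\Gamma)$ and a Weil representation $\theta$ of $H$ that induces this character. Moreover, $\theta$ is reduced whenever $H=\Gamma$.
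\end{lemma}

\begin{proof}
Start with the triple $(\Gamma,1,1)$ and apply Lemma~\ref{l:step} until $N=H$. In case (E), continue with one index from each $H$-orbit. By the Clifford correspondence \cite[Theorem~6.11]{Is}, the final triples $(H,H,\theta)$ induce each irreducible character of $\Gamma$ exactly once. Central elements fix all indices, so $H\ge Z(\Gamma)$. If $H=\Gamma$ in a final triple, then the tensor factors of $\theta$ come from steps of type (R) for chief factors of $\Gamma$ itself. Hence $\theta$ is reduced.
\end{proof}

\section{The orbit counting problem}\label{s:count}

Fix a Weil triple $(H,N,\theta)$ on a space $V_0$, where $H\le\sym(\Omega)$. A \emph{piece} over this triple is a pair $(L,U)$, where $N\le L\le H$ and $U$ is a Weil representation of $L$ on a space $V_0\otimes V$, such that
$$
U(x)=\Theta(x)\otimes Y(x)\ \text{ with }\ Y(x)\in C(V)\quad(x\in L),\qquad U=\theta\otimes1\ \text{ on }N,
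$$
and the following two conditions hold:
\begin{enumerate}
\item[(P1)] each composition factor of the $L$-module $W(V)$ has order at most $n$;
\item[(P2)] $L$ is joined to $H$ by a chain of subgroups with all indices at most $n$.
\end{enumerate}
The piece is \emph{reduced} if the homomorphism $L\to C(V)/\mu$ defined by $Y$ is reduced. The \emph{character} of the piece is that of the induced representation $U^H$, and its \emph{weight} is $w=|H:L|\dim V$. Thus the character has degree $w\dim V_0$. The character and the weight of a list of pieces are the sums of those of its members.

The chain in (P2) is used only in the proofs. Its indices do not increase when it is intersected with a subgroup or multiplied by a normal subgroup.

Let $I$ be a totally isotropic submodule of $W(V)$. To \emph{split} the piece along $I$ is to replace it by the pairs $(L',U')$ from Lemma~\ref{l:split}(ii), one for each $L$-orbit of eigenspaces. This takes time $|I|\poly(n)$, and $U$ is the direct sum of the $(U')^L$. The new pairs are pieces. Indeed, (P1) is inherited by sections and subgroups. For (P2), take a composition series $0=I_0<\cdots<I_s=I$ and consider, for each $j$, the stabilizer in $L$ of the eigenspace of $I_j$ that contains $V'$. These stabilizers join $L$ to $L'$ with indices at most $|I_{j+1}:I_j|\le n$.

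\begin{lemma}\label{l:reduce}
A piece of weight $w$ can be replaced in time $w\poly(n)$ by a list of reduced pieces with the same character.
\end{lemma}

\begin{proof}
Find a minimal submodule $I$ of $W(V)$ by (C). It has order at most $n$ and is either totally isotropic or nondegenerate. In the first case, split the piece along $I$ and start again with each new piece. In the second case, apply Lemma~\ref{l:split}(i) and proceed in the same way with a minimal submodule of $I^\perp$. If no splitting occurs, we obtain $V=V_1\otimes\cdots\otimes V_t$ with every $W(V_i)$ irreducible of order at most~$n$.

Now treat the factors in turn. Let $V_i$ be a tensor power of $\mC^p$. Denote by $\Gamma$ the group of those operators on $V_i$ that are products of a word and a scalar of order dividing $8p$, and whose classes modulo $\mu$ lie in the image of $L$. By (A),
$$
|\Gamma|\le 8p\cdot|W(V_i)|\cdot|W(V_i)|^{9/4}=\poly(n).
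$$
By Lemma~\ref{l:small}, the natural representation of $\Gamma$ is a direct sum of representations induced from Weil representations $\theta_j$ of subgroups $\Gamma_j$. The multiplicities are found by summing over $\Gamma$ in a cyclotomic field of degree $\poly(n)$. Each $\Gamma_j$ contains the scalars of $\Gamma$, and $\theta_j$ takes every scalar to the same scalar.

Write $U(x)=U_0(x)\otimes\gamma(x)$, where $\gamma(x)\in\Gamma$ and $U_0(x)$ acts on the other factors. Then
$$
L_j=\{x\in L:\ \gamma(x)\in\Gamma_j\},\qquad U_j(x)=U_0(x)\otimes\theta_j(\gamma(x))
$$
do not depend on the choice of $\gamma(x)$, and $U$ is the direct sum of the $U_j^L$. The pairs $(L_j,U_j)$ are pieces, because $|L:L_j|$ and the degree of $\theta_j$ are at most $\dim V_i\le\sqrt n$. If there is just one summand and $\Gamma_j=\Gamma$, then $V_i$ has been replaced by a space on which $L$ acts in a reduced way, and we pass to the next factor. Otherwise, we start again with each new piece.

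Between two consecutive restarts we spend time $\poly(n)$. A restart preserves the total weight, and produces either at least two pieces or one piece with a smaller group $L$. There are fewer than $w$ restarts of the first kind, and at most $\log_2|H|$ of the second kind in succession. The time bound follows.
\end{proof}

Let $M/N$ be a chief factor of $H$, let $(L,U)$ be a reduced piece, and put $B=L\cap M$. By Lemma~\ref{l:abelian}, $Y(x)\in E(V)$ for all $x\in B$. Thus $Y$ induces a homomorphism of $L$-modules
$$
\beta:B/N\to W(V).
$$
The next two lemmas lift pieces from $N$ to $M$ in the two cases of Lemma~\ref{l:step}.

\begin{lemma}\label{l:E}
In case {\rm(E)}, let a list of reduced pieces have weight $w$ and character~$\chi$. In time $w\poly(n)$ one can find indices $a$ lying in distinct $H$-orbits, and nonempty lists $\cL_a$ of pieces over $(H_a,M,\theta_a)$, such that $\chi=\sum_a\chi_a^H$, where $\chi_a$ is the character of $\cL_a$.
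\end{lemma}

\begin{proof}
Consider one piece $(L,U)$. For $x\in B$ we have $U(x)=\theta_0(x)\otimes R(x)$, where $R$ is a representation of the abelian group $B/N$ with values in $E(V)$. Therefore the image of $\beta$ is totally isotropic, and has order at most $\dim V$. Split the piece along it. The group $B$ stabilizes all the eigenspaces, so each new piece $(L',U')$ satisfies $L'\cap M=B$. Moreover, $R(B)$ acts on each eigenspace by scalars. Hence the set
$$
A=\{a:\ U'=\theta_a\otimes1\text{ on }B\}
$$
has cardinality $|M:B|\le|H:L|$. It is $L'$-invariant and is found by linear algebra.

Enumerate $A$, and find representatives $a$ of the $L'$-orbits and their stabilizers $L'_a$. The formula
$$
U_a(xy)=U'(x)\,(\theta_a(y)\otimes1),\qquad x\in L'_a,\ y\in M,
$$
defines a Weil representation of $L'_aM$. Indeed, the two representations agree on $B$, and $U'(x)$ conjugates $\theta_a(y)\otimes1$ to $\theta_a(y^x)\otimes 1$.

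The restriction of $(U')^{L'M}$ to $M$ is the direct sum of the $\theta_a\otimes1$ over all $a\in A$. Its restriction to $L'_aM$ is induced from $U'|_{L'_a}=U_a|_{L'_a}$, and so contains $U_a$. By comparing dimensions, $U_a$ is the whole $\theta_a$-homogeneous component. Consequently, $(U')^{L'M}$ is the direct sum of the $U_a^{L'M}$ over the representatives~$a$.

The pair $(L'_aM,U_a)$ is a piece over $(H_a,M,\theta_a)$. Condition (P1) is clear. To verify (P2), intersect the chain from $L'$ to $H$ with $M$. This gives $L'$-invariant subgroups $B=B_0\le\cdots\le B_s=M$ with indices at most $n$. The stabilizers in $L'$ of the restrictions $\theta_a|_{B_j}$ join $L'$ to $L'_a$ with indices at most $|B_{j+1}:B_j|$. Thus $L'_a$ is joined to $H$ by a chain as in (P2). It remains to intersect this chain with $H_a$ and multiply it by~$M$.

Finally, we collect the new pieces by $H$-orbits of their indices. When an orbit is met for the first time, we choose a representative and compute its stabilizer. We also enumerate the orbit and store it in a search tree, along with an element $h$ taking each index to the representative. Conjugating the group of a piece by $h$ and its operators by $\Theta(h)\otimes1$, we move the piece to the representative without changing the character induced to $H$. If $w_a$ is the weight of $\cL_a$, then comparison of degrees gives
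\begin{equation}\label{e:weights}
\sum_a|H:H_a|\,w_a=w.
\end{equation}
So the enumerated orbits have total length at most $w$. The earlier steps take time $|H:L|\dim V\poly(n)$ for each original piece.
\end{proof}

\begin{lemma}\label{l:R}
In case {\rm(R)}, a reduced piece over $(H,N,\theta)$ can be replaced in time $\poly(n)$ by a piece over $(H,M,\theta')$ with the same character.
\end{lemma}

\begin{proof}
Let $\overline T(x)$ be the complex conjugate of $T(x)$, acting on a copy $\overline V_1$ of~$V_1$. Since $T(x)$ is unitary, $T\otimes\overline T$ is an ordinary representation. Therefore
$$
\widehat U(x)=\Theta'(x)\otimes\overline T(x)\otimes Y(x)
$$
is a Weil representation of $L$ on $(V_0\otimes V_1)\otimes(\overline V_1\otimes V)$, and contraction of $V_1$ with $\overline V_1$ is an $L$-homomorphism $\kappa$ from $\widehat U$ to~$U$.

For $x\in B$ we have $\widehat U(x)=\theta'(x)\otimes R(x)$, where $R$ is a representation of $B/N$ with values in $E(\overline V_1\otimes V)$. It is faithful modulo $\mu$, because so is $\overline T$ on $M/N$. Thus $R$ maps $B/N$ isomorphically onto a totally isotropic submodule $I$ of $W(\overline V_1\otimes V)$. The fixed space $V'$ of $R(B)$ is one of the eigenspaces of $I$. It is $L$-invariant, because $x\in L$ conjugates $R(y)$ to $R(y^x)$.

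By Lemma~\ref{l:split}(ii), we obtain a Weil representation $U'$ of $L$ on $V_0\otimes V_1\otimes V'$. It equals $\theta'\otimes1$ on $B$, and we extend it to $LM$ by letting $M$ act as $\theta'\otimes1$. Its degree is
$$
\dim V_0\cdot\frac{(\dim V_1)^2\dim V}{|B:N|}=|LM:L|\,\dim(V_0\otimes V).
$$
By Frobenius reciprocity, $\kappa$ gives an $LM$-homomorphism $U'\to U^{LM}$ whose kernel lies in $\ker\kappa$. Every $M$-submodule of $U'$ has the form $V_0\otimes V_1\otimes V''$ with $V''\le V'$, and $\kappa$ vanishes on it only if $V''=0$. So this homomorphism is injective. Since the degrees coincide, $U'\cong U^{LM}$.

Condition (P2) for $LM$ follows on multiplying the chain by $M$. The module $W(V')\cong I^\perp/I$ is a section of $M/N\oplus W(V)$. Hence, to prove (P1), it suffices to bound the orders of the composition factors of the $L$-module $M/N$. Let $B_0/N=\ker\beta$. The factors of $M/B$ have order at most $n$, as is seen by intersecting the chain in (P2) with $M$. The same bound holds for $B/B_0$, which embeds in $W(V)$. Finally, let $x\in B_0$ and $y\in B$. Then $R(x)$ and $R(y)$ commute and $Y(x)$ is a scalar, so $T(x)$ and $T(y)$ commute. Thus $B_0/N$ lies in the orthogonal complement of $B/N$ in $M/N$. This complement is dual to $M/B$, and the bound follows.
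\end{proof}

{\bf Proof of Theorem~\ref{t:count}.} If $m$ is odd, then $\orb_m(G)$ is the sum of the numbers $\orb_{m-1}(G_\delta)$ over representatives $\delta$ of the $G$-orbits on $\Omega$. So we may assume that $m=2k$. Then $\orb_m(G)=\langle\pi,\pi\rangle$, where $\pi$ is the character of $G$ on $\Omega^k$.

Enumerate the orbits of $G$ on $\Omega^k$. For a representative $\alpha$ of each of them, the group $G_\alpha$ with its trivial representation is a piece over $(G,1,1)$; the chain of point stabilizers gives (P2). These pieces form a list of weight $n^k$ and character~$\pi$.

Given a nonempty list of weight $w$ and character $\chi$ over a triple $(H,N,\theta)$, we compute $\langle\chi,\chi\rangle$ recursively. If $N=H$, then $\chi$ is $w$ times the character of $\theta$, and the answer is $w^2$. Otherwise, find a chief factor $M/N$ by (C), and apply Lemmas~\ref{l:step} and~\ref{l:reduce}. In case (R), Lemma~\ref{l:R} gives a list over $(H,M,\theta')$ with the same character and smaller weight. In case (E), Lemma~\ref{l:E} gives lists $\cL_a$, and
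$$
\langle\chi,\chi\rangle=\sum_a\langle\chi_a,\chi_a\rangle
$$
by the Clifford correspondence.

The representation of every piece has degree at most $n^k$, so all the standard spaces have $\poly(n)$ factors, as required. A call of weight $w$ takes time $w\poly(n)$, apart from its recursive calls. By~\eqref{e:weights}, the total weight at each level of the recursion is at most $n^k$. There are at most $1+\log_2|G|$ levels, because $N$ increases at every step. Hence the running time is $n^k\poly(n)$.\qed

\section{Proofs of Theorems~\ref{t:main} and~\ref{t:lower}}\label{s:proofs}

{\bf Proof of Theorem~\ref{t:main}.} If $m\ge n$, then $G^{(m)}=G$, so assume that $m<n$. The group $G^{(3)}$ is solvable by~\cite{OPVV}, and is found in time $\poly(n)$ by \cite[Theorem~1.1]{PV24}. We maintain a group $K$ with
$$
G^{(m)}\le K\le G^{(3)},
$$
starting with $K=G^{(3)}$. Compute $\orb_m(G)$ and $\orb_m(K)$ by Theorem~\ref{t:count}. If these numbers are equal, then $G$ and $K$ have the same orbits on $\Omega^m$, and $K=G^{(m)}$.

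Otherwise, we find a tuple $\alpha\in\Omega^m$ with $\alpha^G\ne\alpha^K$ as follows. If $\delta^G\ne\delta^K$ for some point $\delta$, take $\alpha=(\delta,\ldots,\delta)$. If not, then $G$ and $K$ have a common set of orbit representatives on $\Omega$. For one of these representatives,
$$
\orb_{m-1}(G_\delta)>\orb_{m-1}(K_\delta).
$$
Find such a $\delta$ by Theorem~\ref{t:count}, find recursively a tuple $\alpha'\in\Omega^{m-1}$ whose orbits under $G_\delta$ and $K_\delta$ differ, and put $\alpha=(\delta,\alpha')$. In total, this needs at most $2mn$ applications of Theorem~\ref{t:count}.

By Theorem~\ref{t:stab}, we can replace $K$ in time $\poly(n)$ by the stabilizer of $\alpha^G$ in $K$. This is a proper subgroup of $K$, and it contains $G^{(m)}$. Therefore the algorithm stops after at most $\log_2 n!$ replacements, and its running time is $n^{\lfloor m/2\rfloor}\poly(n)$.\qed

\begin{remark}
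The algorithm above stores up to $n^{m/2}$ pieces. One can instead apply Theorem~{\rm\ref{t:stab}} once for each $m$-element subset of $\Omega$, ordered arbitrarily. For $3\le m\le n$, this finds $G^{(m)}$ in polynomial space and in time $\binom nm\poly(n)$.
\end{remark}

{\bf Proof of Theorem~\ref{t:lower}.} We first pass from integers to vectors by guessing the carries, as in Abboud, Lewi, and Williams~\cite{ALW}. Write each number $a$ of the lists in base $b=\lceil\log_2s\rceil$, and let $v(a)$ be the vector of its $d=O(\log s/\log\log s)$ digits. Numbers $a_1,\ldots,a_m$ have sum $t$ if and only if the vector $u=\sum_i v(a_i)$ satisfies $\sum_ju_jb^j=t$. The entries of $u$ lie between $0$ and $m(b-1)$, and each $u_j$ is determined modulo $b$ by the preceding entries. So there are at most $m^d=s^{o(1)}$ candidates for $u$, and they are easily listed. Fix one of them, and take a prime $p$ with $mb<p\le2mb$. We need to decide whether $\sum_iv(a_i)=u$ in $\mF_p^d$ for some choice of the~$a_i$.

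Let $\Lambda$ be the disjoint union of the lists $\Lambda_1,\ldots,\Lambda_m$. Put $\varepsilon_a=1$ for $a\in\Lambda_1$, and $\varepsilon_a=0$ otherwise. For $a\in\Lambda_i$, set
$$
\ell_a=(v(a)-\varepsilon_au,\ f_i-f_{i+1})\in\mF_p^{d+m},
$$
where $f_1,\ldots,f_m$ is the standard basis of $\mF_p^m$ and $f_{m+1}=f_1$. Let $G$ be the group of all permutations
$$
(a,z)\mapsto(a,\,z+\ell_a\cdot g),\qquad g\in\mF_p^{d+m},
$$
of the set $\Lambda\times\mF_p$. It is elementary abelian of degree $O(s\log s)$. Let $\sigma$ be the permutation $(a,z)\mapsto(a,z+\varepsilon_a)$.

We have $\sigma\notin G^{(m)}$ if and only if the system $\ell_a\cdot g=\varepsilon_a$ ($a\in J$) has no solution for some $J\subseteq\Lambda$ with $|J|\le m$. Equivalently, for some such $J$ there is a relation
$$
\sum_{a\in J}c_a\ell_a=0\qquad\text{with}\qquad\sum_{a\in J\cap\Lambda_1}c_a\ne0.
$$
The last $m$ coordinates show that the sum of the $c_a$ over $J\cap\Lambda_i$ does not depend on~$i$. Hence $J$ contains exactly one element $a_i$ of each list, and all the $c_a$ are equal and nonzero. The first $d$ coordinates now give $\sum_iv(a_i)=u$. Conversely, this equality yields a relation with all $c_a=1$.

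Thus it suffices to compute $s^{o(1)}$ closures of groups of degree $O(s\log s)$ and to test membership in each of them. A test multiplies the running time by at most a fixed power of the degree, which completes the proof.\qed

\begin{remark}
It is suggested in~\cite{PV24} that the problem is hard, even for abelian groups, when $m$ is a part of the input. In fact, for solvable groups and $m\ge3$ it is then equivalent to SAT under polynomial-time Turing reductions. An NP-oracle supplies the tuples $\alpha$ in the proof of Theorem~{\rm\ref{t:main}}. Conversely, let $\mF_2^r$ act naturally on $r$ pairs of points, and let $G$ be the dual of a linear code of length~$r$. Then $G^{(m)}=\mF_2^r$ if and only if the code has no nonzero word of weight at most~$m$, and deciding whether such a word exists is NP-complete~\cite{Var}.
\end{remark}

\end{document}
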